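\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Relaxation of a harmonic chain with correlated isotopic disorder at arbitrary coupling to the heat baths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how a harmonic chain with correlated random masses is heated from rest by two Langevin baths. With no expansion in the bath coupling or in the disorder strength, we prove that in a chain of $N$ atoms the temperature of a bulk atom at time $e^{sN}$ converges to an explicit function of the inverse localisation length and the local spectral measure. The masses can form any bounded stationary ergodic sequence, provided that the mass of the observed atom has a density given the others. For Gaussian disorder with sharp spectral windows, an error in this one mass that decays as any power of $N$ is enough. In the localised regime we also obtain a normal-mode formula that holds uniformly in time at every coupling. For weak disorder we find the power spectrum that completes the heating first.
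\end{abstract}

Pacs: 44.10.+i, 63.20.Pw, 63.50.Gh

\section{Introduction}

A chain of masses and springs between two heat baths is the simplest model in which the effect of disorder on heat transport can be followed analytically~\cite{MI,CL,Dhar}. Its steady state has been studied in detail. For independent masses and fixed ends the mean current is of order $N^{-3/2}$~\cite{AH}, and other exponents have been derived perturbatively for correlated disorder~\cite{HIT15,H26}. Much less is known about how the steady state is reached.

Herrera-Gonz\'alez, Izrailev and Tessieri~\cite{HIT} took up this question for correlated masses. They computed the time-dependent temperature of each atom to first order in the coupling $\lambda$ to the baths, assuming the damping to be small compared with the level spacings. Evaluating the result for 501 atoms, they observed that correlations which open windows of long localisation length accelerate the heating. The behaviour at finite $\lambda$, and the law governing long chains, were left open.

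Related work deals mostly with independent disorder. The stationary temperature profile has been argued to be a step~\cite{DDHS}, and the spectral gap of a disordered pinned chain is exponentially small~\cite{BM}. Logarithmically slow dynamics is seen in Anderson insulators with local noise~\cite{LB}. Behind these findings lies the familiar estimate $e^{-2\gamma\ell}$ for the decay rate of a mode at distance $\ell$ from a contact, $\gamma$ being the inverse localisation length~\cite{KS}. Two rigorous results are closest to ours. Klopp~\cite{Klopp} found the distribution of the resonance widths of the Anderson model with independent site energies. A recent preprint~\cite{PM} shows that, in an Anderson chain with one absorbing end, the sites beyond $cN$ suffer a vanishing loss up to times $e^{bN}$ with $b<2c\min\gamma$. The first result concerns poles rather than dynamics, and the second is a one-sided bound involving only the minimum of $\gamma$.

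Here we determine the whole relaxation curve, for correlated masses and for every $\lambda>0$. Consider an atom at distance $xN$ from the nearer bath, whose temperature is $T_-$. Under the assumptions of Result~2 below, the temperature of this atom satisfies
\[
T_0(e^{sN})\longrightarrow T_-\,\mu\{\omega:\ 2x\gamma(\omega)<s\},
\]
where $\mu$ is the local spectral measure. The limit depends neither on $\lambda$ nor on the boundary conditions. We also show (Result~1) that in the localised regime the leading term of the formula of~\cite{HIT} holds uniformly in time at any coupling, once its damping coefficients are renormalised. The proofs combine an exact frequency representation with the classical idea of averaging over one site~\cite{SW}, which is also used in~\cite{PM}. They require no previous localisation theorem and, in the general ergodic case, no decay of correlations.

\section{The temperature of a bulk atom}

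We label the $N$ atoms by $j=-\ell_-,\dots,\ell_+$. The observed atom is $j=0$, and the subscripts $\pm$ refer to the two end atoms. The spring constant and Boltzmann's constant equal one, and all masses lie in a fixed interval $[m_*,m^*]\subset(0,\infty)$.

Let $M$ be the diagonal mass matrix. Let $K$ be the tridiagonal matrix with $2$ on the diagonal and $-1$ next to it; for free ends the first and last diagonal entries are $1$. Let $\Lambda$ be diagonal, equal to $\lambda$ at the end atoms and zero elsewhere. The chain starts at rest and obeys $M\ddot q=-Kq-\Lambda\dot q$, with independent white-noise forces $\sqrt{2\lambda T_\pm}\,\dot W_\pm$ added at the ends. We study $T_0(t)=m_0\langle\dot q_0^2\rangle$, where the brackets denote the average over the noise.

Let $h(t)$ be the matrix solution of the noiseless equation with $h(0)=0$ and $M\dot h(0)=1$. For $z=\omega+i\varepsilon$ with $\varepsilon>0$,
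\[
\int_0^\infty e^{izt}h(t)\,dt=G(z)=(K-z^2M-iz\Lambda)^{-1},
\]
so $h$ is symmetric. The It\^o isometry gives
\begin{equation}
T_0(t)=T_-a_-(t)+T_+a_+(t),\qquad
a_\pm(t)=2\lambda m_0\int_0^t\dot h_{\pm,0}(t')^2\,dt'.
\label{temp}
\end{equation}
Along the noiseless motion $q_j=\sqrt{m_0}\,h_{j0}$, the quantity $\dot q\cdot M\dot q+q\cdot Kq$ starts from $1$ and decreases at the rate $\dot a_-+\dot a_+$. Thus $a_\pm$ are the fractions of the energy of a kick at atom $0$ that the two baths have absorbed, and $a_-+a_+\le1$.

Put $u_j=G_{j0}/G_{00}$ and introduce the impedance $Z=i/(zG_{00})$. Multiplying the equation for the column $G_{\cdot0}$ by $u^*$, we find
\begin{equation}
\re Z=\alpha_0+\alpha_-+\alpha_+,\quad
\alpha_\pm=\lambda|u_\pm|^2,\quad
\alpha_0=\varepsilon\Bigl(u^*Mu+\frac{u^*Ku}{|z|^2}\Bigr).
\label{alpha}
\end{equation}
The function $m_0/Z$ is the transform of $\psi(t)=m_0\dot h_{00}(t)$. By Fourier inversion, the positive measure $\Pi_\varepsilon(d\omega)=(2/\pi)\re(m_0/Z)\,d\omega$ on $\omega>0$ satisfies
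\begin{equation}
\int\cos(\omega t)\,\Pi_\varepsilon(d\omega)=e^{-\varepsilon t}\psi(t).
\label{char}
\end{equation}
In particular, it is a probability measure. Since $|zG_{\pm,0}|=|u_\pm/Z|$, Plancherel's theorem yields the exact formula
\begin{equation}
\hat a_\pm(\varepsilon):=\int_0^\infty e^{-2\varepsilon t}\,da_\pm(t)
=\int\frac{\alpha_\pm}{\alpha_0+\alpha_-+\alpha_+}\,d\Pi_\varepsilon .
\label{branch}
\end{equation}

We next separate the effect of the damping. Let $\omega_k^2$ and $e^{(k)}$ be the eigenvalues and normalised eigenvectors of $M^{-1/2}KM^{-1/2}$. Set $w_k=[e^{(k)}_0]^2$ and $\mu_N=\sum_kw_k\delta_{\omega_k}$. By~(\ref{char}), $\mu_N$ is the weak limit of $\Pi_\varepsilon$ for $\lambda=0$ and $\varepsilon\downarrow0$.

Removing atom $0$ leaves two blocks. Let $D_\pm(z)$ and $\mathcal R_\pm(z)$ be the determinant and the inverse of $K-z^2M$ restricted to each block, and let $g_\pm(z)$ be the diagonal entry of $\mathcal R_\pm$ at the end atom. We denote the zeros of $D_\pm$, as functions of $z^2$, by $\theta$. They are positive, and those of the two blocks together interlace the $\omega_k^2$. In each block the damping has rank one, so the damped inverse is
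\begin{equation}
\mathcal R_\pm+\frac{i\lambda z\,\mathcal R_\pm P_\pm\mathcal R_\pm}{1-i\lambda zg_\pm},
\label{rankone}
\end{equation}
where $P_\pm$ projects on the end atom. The corner entry of $\mathcal R_\pm$ is $1/D_\pm$. Hence
\begin{equation}
u_\pm=\frac1{D_\pm(1-i\lambda zg_\pm)},\qquad
Z=Z^0+\sum_\pm\frac{\lambda}{D_\pm^2(1-i\lambda zg_\pm)},
\label{uZ}
\end{equation}
where the undamped impedance $Z^0$ is given by
\begin{equation}
\frac{m_0}{Z^0}=\frac i2\sum_kw_k\Bigl(\frac1{z-\omega_k}+\frac1{z+\omega_k}\Bigr).
\label{Z0}
\end{equation}
Since $g_\pm$ is a positive combination of terms $1/(\theta-z^2)$, we have $\re(-izg_\pm)\ge0$. Therefore $|1-i\lambda zg_\pm|\ge1$ for $\im z\ge0$.

Finally, $Z+izm_0$ does not depend on $m_0$. Integrating over $[m_*,m^*]$ thus gives $\int dm_0/Z=(i/z)\Delta\ln Z$. Because $\re Z\ge\varepsilon m_*$, the argument of $Z$ changes by less than $\pi$, and $\ln|Z|$ changes by at most $|z|m^*/(\varepsilon m_*)$. Taking real parts, we obtain
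\begin{equation}
\int_{m_*}^{m^*}\re\frac{m_0}{Z}\,dm_0\le\frac C\omega ,
\label{avg}
\end{equation}
with $C$ depending only on $m_*$ and $m^*$.

\section{Correlated disorder and damping of the normal modes}

So far the masses were arbitrary. Now let $(b_j)_{j\in\mathbb Z}$ be a stationary ergodic sequence, and let $m_j=b_j$ for $j\neq0$. We fix $\lambda>0$ and let $N\to\infty$ with $\ell_\pm/N\to x_\pm$, where $x_-=x\in(0,1/2]$ and $x_+=1-x$. The disorder average is written $\E$. We make one of two assumptions.
\begin{itemize}
\item[(I)] The mass $m_0$ does not depend on $N$, and its conditional law given $(b_j)_{j\ne0}$ has a density.
\item[(II)] One has $m_0=b_0+N^{-A}U$, where $A>0$ is arbitrary and $U$ is uniform on $[0,1]$ and independent of $b$. Moreover, either $b_j=F(X_j)$ with $F$ Lipschitz and $X$ a stationary Gaussian sequence with bounded spectral density, or $b_j=\bar m+\sum_ic_i\xi_{j-i}$ with bounded i.i.d.\ $\xi_i$ and $\sum|c_i|<\infty$.
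\end{itemize}
Assumption (I) holds with $m_0=b_0$ if the masses are independent with a density. It also holds with $m_0=b_0$ for any ergodic sequence to which independent i.i.d.\ noise with a density, however weak, has been added. For a completely arbitrary ergodic $b$, it holds if one redraws the single mass $m_0$.

Assumption (II) covers the sharp spectral windows of~\cite{HIT}. One takes $X$ with the correlator used there, and $F(X)=\bar m+\sigma X$ truncated to $[\bar m/2,3\bar m/2]$.

Let $\mu$ be the spectral measure at site $0$ of $(M^{-1/2}KM^{-1/2})^{1/2}$ for the infinite chain. In case (II) it is computed with $m_0=b_0$. It has no atom at $0$, since $Kq=0$ has no nonzero square-summable solution. Let $\nu$ be the density of states of $b$, so that $\nu=\E\mu$ when $\mu$ is computed with $m_0=b_0$. For $\eta\ge0$ define
\[
\gamma_\eta(\omega)=\E\ln b_0+\int\ln|\omega^2+i\eta-\omega'^2|\,\nu(d\omega').
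\]
By the Thouless formula~\cite{Teschl}, $\gamma=\gamma_0\ge0$ is the Lyapunov exponent, that is, the inverse localisation length. For $\eta>0$ the function $\gamma_\eta$ is smooth, and it decreases to $\gamma$ as $\eta\downarrow0$.

Let $\Phi_\pm(E)$ be $\ell_\pm^{-1}\ln|\det(K-EM)|$, the determinant being taken on the corresponding block. The eigenvalue distribution of each block converges almost surely to the density of states. Hence, for $\eta>0$,
\begin{equation}
\Phi_\pm(\omega^2+i\eta)\to\gamma_\eta(\omega)
\quad\text{uniformly for bounded }\omega .
\label{Phi}
\end{equation}

Below, $\Pi$ stands either for $\Pi_\varepsilon$ with $\varepsilon\le1/N$ or for $\mu_N$. We first compare $\Pi$ with $\mu$. Put $A'=1$ in case (I) and $A'=\min(1,A)$ in case (II).

The equations of motion have a bounded nearest-neighbour generator. The Taylor series of $\psi(t)$ and of its analogue for the infinite undamped chain therefore agree up to an order proportional to $N$. Both functions are bounded by $1$, so they differ by at most $Ct/N$ for all $t$. In the variables $p_j/\sqrt{m_j}$ and $q_{j+1}-q_j$, the undamped generator is antisymmetric with entries $\pm m_j^{-1/2}$. By Duhamel's formula, a change of $m_0$ by at most $N^{-A}$ adds at most $CtN^{-A}$ to the difference. From~(\ref{char}) we obtain, for even $f$ supported in a fixed compact set,
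\begin{equation}
\Bigl|\int f\,d\Pi-\int f\,d\mu\Bigr|\le C\|f\|_{C^3}N^{-A'} .
\label{weak}
\end{equation}
In particular $\Pi\to\mu$ weakly.

Weak convergence does not suffice, because $\Pi$ could concentrate on resonances with the two blocks. We measure these resonances by
\[
L^\pm_\eta(\omega)=\Phi_\pm(\omega^2+i\eta)-\Phi_\pm(\omega^2)
=\frac1{2\ell_\pm}\sum_\theta\ln\Bigl(1+\frac{\eta^2}{(\omega^2-\theta)^2}\Bigr).
\]
Fix $\Omega=1+2/\sqrt{m_*}$, which lies above the spectrum. Given $\delta,\eta>0$, we call $\omega$ \emph{regular} if $\delta\le\omega\le\Omega$ and $L_\eta^\pm(\omega)\le\delta$ for both signs. The central estimate is
\begin{equation}
\lim_{\delta\to0}\ \limsup_{\eta\to0}\ \limsup_{N\to\infty}\ \E\,\Pi\{\omega\text{ not regular}\}=0 .
\label{reg}
\end{equation}

Frequencies outside $[\delta,\Omega]$ contribute at most $\E\mu[0,\delta]$ in the limit, and this tends to zero with $\delta$. For the others, let $S\subset(\delta/2,\infty)$ be an open set determined by the masses $m_j$ with $j\ne0$. Let $p$ be the conditional density of $m_0$, evaluated at $m_0$. By~(\ref{avg}),
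\begin{equation}
\E\bigl[1_{\{p\le\rho\}}\Pi(S)\bigr]\le C\rho\,\delta^{-1}\,\E|S| .
\label{density}
\end{equation}
For $\mu_N$ this follows from the case $\lambda=0$ by Fatou's lemma, since $S$ is open. Direct integration gives $\int L^\pm_\eta\,d(\omega^2)\le\pi\eta$. Hence, for any $y>0$,
\begin{equation}
\E\bigl[1_{\{p\le\rho\}}\,\Pi\{\omega\ge\delta:\ L^\pm_y>\delta/2\}\bigr]\le C\rho\,y\,\delta^{-3},
\label{markov}
\end{equation}
with $C$ depending only on $m_*$ and $m^*$. In case (I) we take $y=\eta$, let $\eta\to0$, and then let $\rho\to\infty$. This proves~(\ref{reg}).

In case (II) we have $p=N^A$, and we need two more scales, $r=N^{-A-1}$ and $d=N^{-A'/4}$. We first check that~(\ref{Phi}) remains true, in probability, with $\eta$ replaced by $d$. Each derivative $\partial\Phi_\pm(\omega^2+id)/\partial b_j$ is $O(1/(Nd))$, by the resolvent bound. The Gaussian Poincar\'e inequality, or the Efron--Stein inequality for the linear sequence, then bounds the variance by $C/(Nd^2)$.

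For the mean, cut a long chain into blocks of length $\ell_\pm$. Each cut has rank at most two, so the mean normalised counting function of a block differs from its limit by $O(1/N)$. Integration by parts gives $\E\Phi_\pm(\omega^2+id)=\gamma_d(\omega)+O(N^{-1}\ln N)$. Both $\Phi_\pm(\omega^2+id)$ and $\gamma_d$ are Lipschitz in $\omega$ with constant $C/d$. Chebyshev's inequality on a grid of $O(1/d)$ points now gives uniform convergence, because $Nd^3\to\infty$.

The function $\Phi_\pm(\omega^2+iy)$ is increasing and convex in $\ln y$. Its increment from $r$ to $d$ is therefore at most $\ln(d/r)/\ln(\eta/d)$ times its increment from $d$ to $\eta$. For large $N$ this ratio is bounded by a constant depending only on $A$. Thus
\[
L^\pm_\eta\le L^\pm_r+C_A(\gamma_\eta-\gamma_d)+o(1),
\]
uniformly on $[0,\Omega]$ and in probability. By~(\ref{markov}) with $\rho=N^A$ and $y=r$, the set where $L_r^\pm>\delta/2$ has vanishing mean weight.

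For the second term we use~(\ref{weak}) with a smooth cutoff. The $C^3$ norm of $\gamma_d$ is $O(d^{-3})$, and $d^{-3}N^{-A'}\to0$. Since $\E\mu=\nu$,
\[
\E\int_0^\Omega(\gamma_\eta-\gamma_d)\,d\Pi
\le\int(\gamma_\eta-\gamma_d)\,d\nu+o(1)
\le\int(\gamma_\eta-\gamma)\,d\nu+o(1).
\]
The last integral tends to zero with $\eta$, by dominated convergence. Markov's inequality completes the proof of~(\ref{reg}).

From now on constants may depend on $\delta$, $\eta$ and $\lambda$, and all estimates are uniform over regular frequencies. Every term of $L_\eta^\pm$ is nonnegative, so a regular $\omega$ satisfies
\begin{equation}
\min_\theta|\omega^2-\theta|\ge\eta e^{-\delta N},\qquad
\bigl|\ell_\pm^{-1}\ln|D_\pm(\omega)|-\gamma_\eta(\omega)\bigr|\le\delta+o(1).
\label{gap}
\end{equation}
Consider the complex disc $|z-\omega|\le R:=e^{-3\delta N}$. There $\|\mathcal R_\pm\|=O(e^{\delta N})$, the determinants $D_\pm$ vary by a factor $1+O(Ne^{-2\delta N})$, and $zg_\pm$ varies by $O(e^{-\delta N})$. Since $|1-i\lambda\omega g_\pm(\omega)|\ge1$, throughout the disc we have
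\begin{equation}
u_\pm(z)=u_\pm(\omega)(1+o(1)),\qquad
\tfrac12\le|1-i\lambda zg_\pm(z)|\le Ce^{\delta N}.
\label{disc}
\end{equation}

We can now compute the damping of the modes. Assume the localisation condition
\begin{equation}
\mu\{\gamma=0\}=0\quad\text{almost surely}.
\label{loc}
\end{equation}
Call the mode $k$ \emph{good} if $\omega_k$ is regular, $\gamma_\eta(\omega_k)>7\delta/x$ and $w_k\ge N^{-2}$. Let $w_{\rm bad}$ be the total weight of the other modes. By~(\ref{weak}), (\ref{reg}) and~(\ref{loc}), $\E w_{\rm bad}$ vanishes in the iterated limit of~(\ref{reg}).

For every mode with $w_k>0$, the eigenvalue equation gives $[e_\pm^{(k)}]^2/m_\pm=w_k/(m_0D_\pm(\omega_k)^2)$. We define
\begin{equation}
\Gamma_k^\pm=\frac{\lambda w_k|u_\pm(\omega_k)|^2}{2m_0}
=\frac{\lambda\,[e^{(k)}_\pm]^2}{2m_\pm\,[1+\lambda^2\omega_k^2g_\pm(\omega_k)^2]},
\qquad \Gamma_k=\Gamma_k^-+\Gamma_k^+ .
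\label{rates}
\end{equation}

Take a good mode and the disc of radius $R$ around $\omega_k$. By interlacing and~(\ref{gap}), every other $\omega_l^2$ is at distance at least $\eta e^{-\delta N}$ from $\omega_k^2$. Equations~(\ref{uZ}), (\ref{Z0}), (\ref{gap}) and~(\ref{disc}) then give
\[
Z(z)=-\frac{2im_0}{w_k}(z-\omega_k)\bigl(1+O(N^2e^{-2\delta N})\bigr)+O(e^{-12\delta N}).
\]
By Rouch\'e's theorem, $Z$ has exactly one zero $z_k=\omega'-i\Gamma'$ in the disc, and $z_k-\omega_k=O(e^{-12\delta N})$. Consequently
\begin{equation}
\frac{m_0}{Z(z)}=\frac{iw_k}{2}\,\frac{\phi(z)}{z-z_k},
\label{pole}
\end{equation}
where $\phi$ is analytic. It equals $1+o(1)$ on the boundary circle, and hence in the whole disc. At the real point $z=\omega'$ we have $\re Z=\alpha_-+\alpha_+$. Comparison with~(\ref{disc}) and~(\ref{pole}) shows that $\Gamma'=\Gamma_k(1+o(1))$.

Let $\varepsilon\le e^{-4\delta N}$, and integrate over the window $|\omega-\omega'|\le R/2$, which is much wider than $\varepsilon+\Gamma'$. The integrand of~(\ref{branch}) is $(2/\pi)m_0\alpha_\pm/|Z|^2$. By~(\ref{pole}), the window therefore contributes
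\[
\frac{w_k\Gamma_k^\pm}{\varepsilon+\Gamma_k}\,(1+o(1))
\]
to $\hat a_\pm$. Its $\Pi_\varepsilon$-weight is $w_k(1+o(1))$. Indeed, Cauchy's estimate gives $\phi(z)-\phi(z_k)=o(1)|z-z_k|/R$, and the integral of $1/(z-z_k)$ over the symmetric window is $-i\pi+o(1)$.

The windows of different good modes are disjoint, and $\Pi_\varepsilon$ has total mass one. Hence
\[
\Bigl|\hat a_\pm(\varepsilon)-\sum_k\frac{w_k\Gamma_k^\pm}{\varepsilon+\Gamma_k}\Bigr|\le w_{\rm bad}+o(1).
\]
This extends to all $\varepsilon>0$. Both terms decrease with $\varepsilon$, and at $\varepsilon=e^{-4\delta N}$ both are at most $w_{\rm bad}+o(1)$.

The sum is the transform of $\tilde a_\pm(t)=\sum_kw_k(\Gamma_k^\pm/\Gamma_k)(1-e^{-2\Gamma_kt})$. Uniform closeness of the transforms implies uniform closeness of $a_\pm$ and $\tilde a_\pm$. To see this, suppose that it fails along a sequence of times, and rescale each of these times to $1$. By Helly's theorem, a subsequence of the two nondecreasing functions has limits with the same Laplace transform, so the limits coincide. They are continuous at $1$ because $0\le t\,\tilde a_\pm'(t)\le1$. Both functions thus converge to the same value at $1$, which is a contradiction. We have proved the following.

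\medskip
\noindent{\bf Result 1.} {\it Assume {\rm(I)} or {\rm(II)}, and~{\rm(\ref{loc})}. For every $\lambda>0$, with fixed or free ends,
\begin{equation}
\sup_{t\ge0}\ \Bigl|T_0(t)-\sum_k[e_0^{(k)}]^2\,
\frac{\Gamma_k^-T_-+\Gamma_k^+T_+}{\Gamma_k}\,\bigl(1-e^{-2\Gamma_kt}\bigr)\Bigr|\longrightarrow0
\label{modes}
\end{equation}
in probability, where the rates are given by~{\rm(\ref{rates})}.}
\medskip

If one drops the term $\lambda^2\omega_k^2g_\pm^2$ in~(\ref{rates}), the sum becomes the leading term of the formula of~\cite{HIT}. At $t=\infty$ it then reduces to the profile of Matsuda and Ishii~\cite{MI}. In a long localised chain, the whole effect of a finite coupling is this factor, which describes the familiar suppression of decay by strong damping.

Condition~(\ref{loc}) is easy to verify in case (I). Letting $N\to\infty$ in~(\ref{density}) shows that $\E\mu$ is absolutely continuous. It is therefore enough that $\gamma>0$ at almost every frequency. We use the following theorem of Kotani, valid for Jacobi matrices~\cite{Kotani,Remling}: if $\gamma$ vanishes on a set of positive Lebesgue measure, then two sequences in the topological support of the law of $b$ that agree on a half-line agree everywhere.

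This conclusion fails when $b$ itself satisfies (I), since the support then contains sequences differing only at one site. It also fails for $b_j=F(X_j)$ with $F$ continuous and nonconstant and $X$ Gaussian with a nonzero spectral density. All finite covariance matrices of $X$ are then nonsingular, so the support is a full product. Hence~(\ref{loc}) holds under (I) in both situations, even if the power spectrum has sharp windows.

\section{Relaxation law of the chain with correlated disorder}

We now return to~(\ref{branch}), and no longer assume~(\ref{loc}). Take $\varepsilon=e^{-sN}$ with $s>3\delta$, and let $\omega$ be regular. On each block, $u$ is a column of the matrix~(\ref{rankone}), so $1\le\|u\|\le Ce^{2\delta N}$. Together with~(\ref{alpha}), (\ref{uZ}), (\ref{gap}) and~(\ref{disc}), this gives
\begin{equation}
\Bigl|\frac{\ln\alpha_0}N+s\Bigr|\le4\delta+o(1),\qquad
\Bigl|\frac{\ln\alpha_\pm}N+2x_\pm\gamma_\eta(\omega)\Bigr|\le4\delta+o(1).
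\label{exps}
\end{equation}
Three consequences follow:
\begin{itemize}
\item $\alpha_0/\alpha_-\to0$ where $2x\gamma_\eta<s-9\delta$;
\item $\alpha_\pm/\alpha_0\to0$ where $2x\gamma_\eta>s+9\delta$;
\item $\alpha_+/\alpha_-\to0$ where $2(1-2x)\gamma_\eta>9\delta$.
\end{itemize}
These conditions define open sets, so their limiting $\Pi_\varepsilon$-weight is at least their $\mu$-weight. We discard the non-regular frequencies by~(\ref{reg}), let $\eta\to0$, and then let $\delta\to0$. With errors that tend to zero in probability, we obtain
\begin{equation}
\mu\{2x\gamma<s\}-o(1)\le\hat a_-+\hat a_+\le\mu\{2x\gamma\le s\}+o(1).
\label{sandwich}
\end{equation}
For $x<1/2$ we also obtain $\hat a_-\ge\mu\{0<2x\gamma<s\}-o(1)$.

Any nondecreasing $a$ with $a(0)=0$ and $a\le1$ satisfies
\begin{equation}
\hat a(\varepsilon)-e^{-2\varepsilon t}\le a(t)\le e^{2\varepsilon t}\,\hat a(\varepsilon).
\label{abel}
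\end{equation}
We apply this with $t=e^{sN}$ and $\varepsilon=e^{-s'N}$, letting $s'$ approach $s$ from either side. The bounds above then hold for $a_\pm(e^{sN})$ as well. The two sides of~(\ref{sandwich}) agree almost surely when $\E\mu\{2x\gamma=s\}=0$, which excludes at most countably many $s$. In view of~(\ref{temp}), we arrive at the relaxation law.

\medskip
\noindent{\bf Result 2.} {\it Assume {\rm(I)} or {\rm(II)}, let $\lambda>0$, and let $s>0$ satisfy $\E\mu\{2x\gamma=s\}=0$. With fixed or free ends, $(a_-+a_+)(e^{sN})\to\mu\{2x\gamma<s\}$ in probability. If $x<1/2$, then also $a_+(e^{sN})\le\mu\{\gamma=0\}+o(1)$. In particular,
\begin{equation}
T_0(e^{sN})\longrightarrow T_-\,\mu\{\omega:\ 2x\gamma(\omega)<s\}
\label{law}
\end{equation}
in probability if $T_+=T_-$, or if $x<1/2$ and~{\rm(\ref{loc})} holds.}
\medskip

For the central atom with $T_\pm=T$, the situation examined numerically in~\cite{HIT}, the meaning of~(\ref{law}) is simple. The curve of $T_0/T$ against $(\ln t)/N$ converges to the distribution function of the inverse localisation length under $\mu$.

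Suppose that $b$ itself satisfies (I). Then every atom can play the role of atom $0$, condition~(\ref{loc}) holds, and $\E\mu=\nu$. For almost every position $x<1/2$ the mean temperature tends to $T_-\nu\{2x\gamma<s\}$, and symmetrically in the other half. Since $\gamma$ is bounded on the spectrum, the profile ends for large $s$ in the step predicted in~\cite{DDHS}.

We can also average over the chain. We use dominated convergence in $x$, together with the ergodic theorem on short intervals of $x$, on which $\mu\{2x\gamma<s\}$ is controlled by its monotonicity in $x$. This gives, for every $s>0$ and in probability,
\begin{equation}
\frac1N\sum_jT_j(e^{sN})\longrightarrow\frac{T_-+T_+}2\int\min\Bigl(1,\frac s{\gamma(\omega)}\Bigr)\,\nu(d\omega).
\label{total}
\end{equation}
For independent site energies, the same type of integral counts the resonances of width larger than $e^{-sN}$~\cite{Klopp}.

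Some assumption on $m_0$ is necessary, as the following Liouville-type example shows. Take $T_\pm=T>0$, $\ell_-=\ell_+$, and
\[
m_j=1+\tfrac45\cos(\varphi+2\pi\beta j)\quad\text{for all }j,
\]
with $\varphi$ uniform. For irrational $\beta$, Herman's bound~\cite{Herman} reads $\gamma\ge\ln(2\omega^2/5)$. Moreover $\int\omega^2d\nu=\E(2/m_0)=10/3$. Hence $\nu\{\gamma\ge\ln(4/3)\}>0$, and~(\ref{law}) would keep $\E T_0(e^{sN})$ away from $T$ for $s\le1/4$.

For rational $\beta$ the chain is periodic. Its Lyapunov exponent is then continuous and vanishes on the support of $\mu$, and transfer matrices over at most $N$ sites are bounded by $e^{N(\gamma+o(1))}$. Propagating $u$ inwards from the ends gives
\[
\alpha_0\le\varepsilon(\alpha_-+\alpha_+)\,e^{2N(\gamma+o(1))}\quad\text{for }\delta\le\omega\le\Omega .
\]
Equations~(\ref{branch}), (\ref{weak}) and~(\ref{abel}) need no regularity of $m_0$, and they now give $\E T_0(e^{N/5})\to T$.

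At fixed $N$ this mean is continuous in $\beta$. For each $n$, the set of $\beta$ for which it exceeds $(1-1/n)T$ at some $N\ge n$ is therefore open and contains the rationals. By Baire's theorem, some irrational $\beta$ lies in all these sets. For this $\beta$ the law~(\ref{law}) fails for every $s\in[1/5,1/4]$.

We finally evaluate the law for weak disorder. Let $b_j=\bar m+\sigma V_j$ with $V_j=\sum_ic_i\xi_{j-i}$, where the $\xi_i$ are independent symmetric signs and the $c_i$ decay exponentially, with $\sum c_i^2=1$. The power spectrum is $W(\kappa)=|\sum_jc_je^{2ij\kappa}|^2$.

For such $V$ we can use a theorem of Chulaevsky and Spencer~\cite{CS} (see~\cite[Sec.~2]{SSB}), which is a rigorous form of the Izrailev--Krokhin formula~\cite{IK}. As $v\to0$, the Lyapunov exponent of $u_{j+1}+u_{j-1}+vV_ju_j=2u_j\cos\kappa$ is $v^2W(\kappa)/(8\sin^2\kappa)+o(v^2)$, uniformly for $\kappa$ in compact subsets of $(0,\pi)\setminus\{\pi/2\}$. In our case $v=\sigma\omega^2$ and $\omega=2\bar m^{-1/2}\sin(\kappa/2)$. Therefore
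\[
\gamma=\frac{\sigma^2}{2\bar m^2}\tan^2\frac\kappa2\;W(\kappa)+o(\sigma^2),
\]
while $\nu$ tends weakly to the image of $d\kappa/\pi$.

Take assumption (II), $x=1/2$, $T_\pm=T$ and $t=\exp(\tau\sigma^2N/2\bar m^2)$ with $\tau>0$. The function $\tan^2(\kappa/2)W(\kappa)$ is analytic and nonconstant, so its level sets have measure zero. The bounds~(\ref{sandwich}) give
\begin{equation}
\lim_{\sigma\to0}\,\lim_{N\to\infty}\frac{\E T_0(t)}T
=\frac1\pi\Bigl|\Bigl\{\kappa\in(0,\pi):\ \tan^2\frac\kappa2\;W(\kappa)<\tau\Bigr\}\Bigr|,
\label{weaklaw}
\end{equation}
where the inner limit may be read as either the upper or the lower limit. For uncorrelated masses the curve is $(2/\pi)\arctan\sqrt\tau$.

The step spectra of~\cite{HIT} equal $\pi/(2(\kappa_2-\kappa_1))$ on $[\kappa_1,\kappa_2]\cup[\pi-\kappa_2,\pi-\kappa_1]$ and vanish elsewhere. They are $L^1$ limits of the spectra just considered. In this limit the curve~(\ref{weaklaw}) jumps at $\tau=0$ to $1-2(\kappa_2-\kappa_1)/\pi$, and it reaches $1$ at
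\[
\tau_*=\frac{\pi\cot^2(\kappa_1/2)}{2(\kappa_2-\kappa_1)} .
\]
For the three cases of~\cite{HIT}, the initial jumps are about $0.93$, $0.72$ and $0.39$, in agreement with the acceleration reported there. The values of $\tau_*$, however, are about $104$, $36$ and $17$. Among these three chains, the one that starts fastest finishes last.

One can also ask which spectrum completes the heating first. The curve~(\ref{weaklaw}) equals $1$ at $\tau_*$ only if $W\le\tau_*\cot^2(\kappa/2)$ everywhere. Since $W(\kappa)=W(\pi-\kappa)$, this forces $W\le\tau_*\tan^2(\kappa/2)$. The mean of $W$ over $(0,\pi/2)$ is $1$, and that of $\tan^2(\kappa/2)$ is $(4-\pi)/\pi$. Thus
\begin{equation}
\tau_*\ge\frac\pi{4-\pi},
\end{equation}
and equality requires
\[
W(\kappa)=\frac\pi{4-\pi}\,\min\Bigl(\tan^2\frac\kappa2,\ \cot^2\frac\kappa2\Bigr).
\]
This bound is approached within our class. For the last spectrum, $W/\sin^2\kappa$ is continuous and positive, so it is a uniform limit of positive cosine polynomials in $2\kappa$. After multiplication by $\sin^2\kappa$ and normalisation, each of these comes from a finite sequence $c_i$, by the Fej\'er--Riesz theorem.

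\section{Conclusions}

We have determined how a long harmonic chain with correlated masses approaches its steady state, at any coupling to the baths and any strength of bounded disorder. On the scale $\ln t\sim N$, a frequency $\omega$ is heated at distance $\ell$ from the nearer bath once $\ln t$ exceeds $2\gamma(\omega)\ell$. In the localised regime the normal-mode description holds uniformly in time, with the renormalised rates~(\ref{rates}). For weak disorder, spectral windows accelerate the first stage of the heating but can delay the last one, and no power spectrum in our class completes the heating before $\ln t=\pi\sigma^2N/(2(4-\pi)\bar m^2)$, to leading order.

Three limitations should be stated. Under assumption (II) we have not proved~(\ref{loc}), so there the law is unconditional only for the total absorbed fraction, and hence for equal bath temperatures. For exactly sharp windows the law is proved in terms of the true exponent $\gamma$, whereas its weak-disorder form~(\ref{weaklaw}) is obtained only as a limit of smooth spectra. Finally, we have not addressed the size dependence of the stationary current, which is the other subject of~\cite{HIT}.

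\end{document}
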